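\documentclass[a4paper,12pt]{iopart}
\usepackage{amssymb}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\letter{Level repulsion for ($N\times N$) random matrices with arbitrary variances}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the small-spacing law for ($N\times N$) real symmetric Gaussian
matrices with arbitrary variances, the off-diagonal ones being allowed to vanish.
For a connected graph of couplings, each spacing has a density
$\sim C\varepsilon\ln^m(1/\varepsilon)$, with an explicit integer $m$.
Wigner's linear law holds if and only if the graph has no cut vertex.
For Hermitian matrices we find exactly when the repulsion is only linear, up to
logarithms.
\end{abstract}

\section{Introduction}

Regular and chaotic quantum spectra differ most clearly at small level spacings.
The Poisson law $\exp(-s)$ stays finite at $s=0$, whereas the Wigner surmise,
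\begin{equation}
p_W(s)=\frac{\pi s}{2}\exp(-\pi s^2/4),
\end{equation}
vanishes linearly. The usual explanation goes back to von Neumann and
Wigner~\cite{NW}. A degeneracy imposes two conditions on a real symmetric matrix
and three on a Hermitian one, which suggests a repulsion $s^\beta$ with $\beta=1$
and $\beta=2$, respectively.

Physical Hamiltonians have a preferred basis, in which the couplings are unequal
and many are zero. Chau Huu-Tai, Smirnova and Van Isacker~\cite{CSV} studied the
effect of unequal variances $\sigma_{ij}^2$ on a real ($2\times2$) matrix. With
$\Sigma^2=\sigma_{11}^2+\sigma_{22}^2$, their spacing density is
\begin{equation}\label{two}
p(\varepsilon)=\frac{\varepsilon}{2\Sigma\sigma_{12}}
\exp\left[-\frac{\varepsilon^2(\Sigma^2+4\sigma_{12}^2)}{16\Sigma^2\sigma_{12}^2}\right]
I_0\left(\frac{\varepsilon^2(\Sigma^2-4\sigma_{12}^2)}{16\Sigma^2\sigma_{12}^2}\right).
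\end{equation}
They concluded that the linear repulsion and the Gaussian tail survive the loss of
orthogonal invariance, and left larger matrices open. Other ($2\times2$) ensembles
and other symmetry classes have since been treated in~\cite{GR,BS,SBW,DG}.

For larger matrices, results exist for particular structures. These include
small-gap bounds for full Wigner matrices~\cite{NTV}, the volume of the set of
degenerate symmetric matrices~\cite{BKL}, and repulsion exponents for Toeplitz and
Hankel matrices~\cite{BG}. Closest to our subject is the work of Molinari and
Sokolov~\cite{MS} on ($3\times3$) tridiagonal matrices and of Grammaticos, Ramani
and Caurier~\cite{GRC} on band matrices. The logarithmic weakening of repulsion in
the tridiagonal case is due to these authors. Minami's estimate~\cite{Minami}
covers any pattern of couplings, but it only bounds the probability of a spacing
below $\varepsilon$ by $O(\varepsilon)$, and so does not detect repulsion. To our
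knowledge, no sharp law has been given for a general pattern.

In this letter we obtain that law for real matrices, for every $N$, every
connected pattern and every position in the spectrum. First, we reduce the problem
to the effective coupling between two basis states. Then we factorise this
coupling along the graph and prove matching upper and lower bounds. The same
argument identifies the Hermitian ensembles with linear repulsion. Finally, we
discuss particular cases and calculate the prefactor for tridiagonal matrices.

\section{Small-spacing law for ($N\times N$) matrices}

Let $H$ be a real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrix of size
$N\ge2$, with probability density
\begin{equation}\label{ens}
p(H)\propto\exp\left(-\|H\|_\sigma^2/2\right),\qquad
\|H\|_\sigma^2=\sum_{i\le j,\ \sigma_{ij}>0}|H_{ij}|^2/\sigma_{ij}^2 .
\end{equation}
All $\sigma_{ii}$ are positive, and $H_{ij}=0$ if $\sigma_{ij}=0$. The pairs
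$i\ne j$ with $\sigma_{ij}>0$ are the edges of a graph $\Gamma$. We assume that
$\Gamma$ is connected, since otherwise $H$ splits into independent blocks. The
eigenvalues are $E_1\le\dots\le E_N$, and $p_k$ is the density of
$\varepsilon_k=E_{k+1}-E_k$.

A vertex $c$ {\em separates} two other vertices $x,y$ if they lie in different
components of $\Gamma-c$. Let $q(x,y)$ be the number of such vertices. Let
$h(x,y)$ count those among them for which $\Gamma-c$ has at least three
components. We put
\begin{eqnarray}
h_k(x,y)=\min\{h(x,y),\,k-1,\,N-k-1\},\nonumber\\
m_k=\max_{x\ne y}\,[\,q(x,y)+h_k(x,y)\,],\qquad
n_k=\max_{x\ne y}h_k(x,y).\label{exps}
\end{eqnarray}
Write $L=\ln(1/\varepsilon)$. We shall prove that, for each $1\le k<N$ and
$\varepsilon\to0$,
\begin{eqnarray}
p_k(\varepsilon)\sim C_k\,\varepsilon L^{m_k}\qquad & (\beta=1),\label{main1}\\
p_k(\varepsilon)\sim C'_k\,\varepsilon L^{n_k-1}\qquad & (\beta=2,\ n_k\ge1),\label{main2}\\
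p_k(\varepsilon)=O(\varepsilon^{1+\delta})\qquad & (\beta=2,\ n_k=0),\label{main3}
\end{eqnarray}
where $C_k$, $C'_k$ and $\delta$ are positive and finite.

In steps (a)--(e), the independent real parameters of the matrix are taken
{\em uniform} in $[-M,M]$, with probability $\Prob$ and average
$\langle\cdot\rangle$. Step (f) restores the Gaussian weight. Every upper bound is
proved for all fixed $M$, so we may enlarge $M$ on the right-hand side of an
inequality without changing the notation. We write $f\lesssim g$ for $f\le Cg$,
where $C$ depends only on fixed parameters. The numbers $\eta,\varepsilon>0$ are
small, and $\delta>0$ may change from line to line. The principal submatrix of $A$
on a set $U$ is $A_U$. It is almost surely invertible, and an empty determinant
equals 1.

\medskip\noindent{\em (a) Elementary estimates.}
If $f=az+b$, where $a,b$ do not involve the real or complex matrix element $z$,
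the average of $|f|^{-\alpha}$ over $z$ is $\lesssim|a|^{-\alpha}$ for
$0<\alpha<1$. By H\"older's inequality, the same holds for a polynomial of degree
$n$ in a real variable, with leading coefficient $a$, if $\alpha n<1$. Induction
on the number of variables gives
\begin{equation}\label{poly}
\langle|f|^{-\delta}\rangle<\infty\quad
\mbox{for each non-zero polynomial $f$ and some $\delta>0$.}
\end{equation}

Suppose that two $n$-element sets $I,J$ are joined by $n$ vertex-disjoint paths,
which may be single vertices. Let $\Delta$ be the minor of $A$ with rows $J$ and
columns $I$ deleted. Then
\begin{equation}\label{minor}
\langle|\Delta|^{-\alpha}\rangle<\infty\qquad(0<\alpha<1).
\end{equation}
Indeed, if a path starts with the edge $iv$, $i\in I$, then $\Delta$ is affine in
$A_{iv}$, because $A_{vi}$ lies in a deleted column. Up to sign, the coefficient
is the corresponding minor for the graph without $i$, with $v$ replacing $i$ in
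$I$. We average over $A_{iv}$ and repeat until $I=J$. The remaining principal
minor is treated in the same way, one diagonal element at a time.

Next we use Wegner's idea of averaging over the diagonal~\cite{Wegner}. Let $U$
run over the components of an induced subgraph, and let $\mu_U$ be the smallest
modulus of an eigenvalue of $A_U$. Call a quantity {\em shift-invariant} if it is
unchanged when each $A_U$ is shifted by its own multiple of the identity. Take one
diagonal element of each $A_U$ as the shift and integrate over the shifts first.
For a shift-invariant event $\mathcal E$, a shift-invariant $a\ge0$ and $U\ne U'$,
this gives
\begin{eqnarray}
\Prob(\mathcal E,\ \mu_U<a)\lesssim\langle a\,1_{\mathcal E}\rangle,\qquad
\Prob(\mu_U<\eta,\ \mu_{U'}<\eta)\lesssim\eta^2,\nonumber\\
\Prob(\mathcal E,\ \mu_U\mu_{U'}<\eta)\lesssim\eta\ln(1/\eta)\,\Prob(\mathcal E).
\label{shift}
\end{eqnarray}

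Lastly, if $X_1,\dots,X_n\ge0$ are independent and $\Prob(X_j<\eta)\lesssim\eta$,
then
\begin{equation}\label{prod}
\Prob(X_1\cdots X_n<\eta)\lesssim\eta\ln^{n-1}(1/\eta).
\end{equation}
This also holds with both inequalities reversed. Both statements follow by
comparing quantiles with those of uniform variables on $[0,1]$, for which the
probability equals $\eta\sum_{j<n}\ln^j(1/\eta)/j!$.

\medskip\noindent{\em (b) Reduction to two states.}
For $x\ne y$, let $W$ be the set of the other vertices, and let $B$ be the block
of $A$ with rows $W$ and columns $x,y$. The effective ($2\times2$) matrix and the
effective coupling are
\begin{equation}\label{schur}
S=A_{\{x,y\}}-B^\dagger A_W^{-1}B,\qquad t_{xy}=S_{xy}.
\end{equation}
With $n_-$ the number of negative eigenvalues, we claim that
\begin{equation}\label{red}
\Prob(\varepsilon_k<\varepsilon)\lesssim\varepsilon\sum_{x\ne y}
\Prob\left(|t_{xy}|\le C\varepsilon,\ n_-(A_W)\le k-1\right).
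\end{equation}

Suppose that $\varepsilon_k(H)<\varepsilon$. At least half of the energies
$E\in(E_k-\varepsilon,E_k)$ are at distance $\ge\varepsilon/(4N^3)$ from the
spectra of all the $H_W$. For such an $E$ put $A=H-E$. Then
$\|A_W^{-1}\|\lesssim1/\varepsilon$ and $n_-(A_W)\le n_-(A)\le k-1$.

Let the columns of $\Psi$ be orthonormal eigenvectors for $E_k$ and $E_{k+1}$, so
that $A\Psi=\Psi\Lambda$ with $\|\Lambda\|\le2\varepsilon$. By the Cauchy--Binet
formula, some two rows $x,y$ of $\Psi$ form a matrix $\Psi_0$ with
$\|\Psi_0^{-1}\|\le N$. If $\Psi_1$ consists of the other rows, the eigenvalue
equation gives
\[
A_W^{-1}B\Psi_0=A_W^{-1}\Psi_1\Lambda-\Psi_1,\qquad
S\Psi_0=\Psi_0\Lambda-(A_W^{-1}B)^\dagger\Psi_1\Lambda .
\]
The first identity shows that $A_W^{-1}B$ is bounded. The second then gives
$\|S\|\le C\varepsilon$.

Now integrate over $H$ and over $E$, which stays in a bounded interval. It follows
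that $\varepsilon\Prob(\varepsilon_k<\varepsilon)\lesssim\sum_{x\ne y}
\Prob(\|S\|\le C\varepsilon,\ n_-(A_W)\le k-1)$. The elements $A_{xx}$ and
$A_{yy}$ enter only as additive terms in $S_{xx}$ and $S_{yy}$. Integrating over
them yields a factor $\varepsilon^2$, which proves (\ref{red}).

We have $t_{xy}=\pm\Delta/\det A_W$, where $\Delta$ is the minor with $I=\{x\}$,
$J=\{y\}$, and $\det A_W$ is bounded. Hence (\ref{minor}) and (\ref{red}) give the
preliminary bound
\begin{equation}\label{rough}
\Prob(\varepsilon_k<\varepsilon)\lesssim\varepsilon^{1+\alpha}\qquad(0<\alpha<1)
\end{equation}
for every connected graph.

\medskip\noindent{\em (c) Coupling through a link.}
By a {\em link} we mean a connected graph with two marked vertices $x,y$, such
that no vertex separates them and each component of the remainder $W$ is adjacent
to both. List the numbers $\min(1,|\lambda|)$, for the eigenvalues $\lambda$ of
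$A_W$, as $\nu_1\le\nu_2\le\cdots$, continuing the list with ones. Put
$\kappa=\nu_1\nu_2$. The central estimate is that, for a link,
\begin{equation}\label{link}
\Prob(\kappa|t_{xy}|<\eta)\lesssim
\left\{\begin{array}{ll}\eta&(\beta=1)\\ \eta^{1+\delta}&(\beta=2).\end{array}\right.
\end{equation}
There is no logarithm here, however complicated the link. The factor $\kappa$ will
absorb the resonances of a link when several links are put in series.

The estimate is immediate if $W$ is empty. Otherwise put $G=A_W^{-1}$ and
$D=\det A_W$, so that $|D|\lesssim\kappa$. Let $I$ and $J$ be the sets of
neighbours of $x$ and $y$ in $W$. Let $\chi=1$ if $xy$ is an edge and $\chi=0$ if
not, and define
\[
R=\max\{\chi,\ |G_{ij}|:\ i\in I,\ j\in J\}.
\]
If $\chi=0$, Menger's theorem gives two disjoint paths in $W$, from a pair
$I_0\subset I$ to a pair $J_0\subset J$. If $\chi=1$, we take a single such path,
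and $I_0,J_0$ have one element each. Let $\rho$ be the modulus of the minor of $G$
with rows $I_0$ and columns $J_0$. In both cases $\rho\le2R^2$. Jacobi's identity
gives $\rho=|\Delta/D|$, where $\Delta$ is a minor of $A_W$ obeying (\ref{minor}).
As $R\lesssim1/|D|$, we obtain
\begin{equation}\label{jac}
(\kappa R)^2\gtrsim\kappa|\Delta|,\qquad R^2/\rho\lesssim|D\Delta|^{-1}.
\end{equation}

In each component $U$ of $W$, choose $i_U\in I$ and $j_U\in J$. Let $\gamma$ be
the minimum of 1 and of all spacings within the individual matrices $A_U$. Let $Z$
be the minimum of $\gamma$ and of all $|\psi(i_U)\psi(j_U)|$, with $\psi$ a
normalised eigenvector of $A_U$. Both quantities are shift-invariant, and
\begin{equation}\label{Z}
\langle\gamma^{-3/2}\rangle<\infty,\qquad
\Prob(Z<u)\lesssim u^{3b}\quad\mbox{for some $0<b<1$.}
\end{equation}
The first bound follows from (\ref{rough}). For the second, use
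${\rm adj}(A_U-\lambda)=\psi\psi^\dagger\prod_{\lambda'\ne\lambda}(\lambda'-\lambda)$.
The product of the $(i_U,j_U)$ elements of these matrices, over all eigenvalues
$\lambda$, is a resultant and hence a polynomial in the parameters of $A_U$. Its
modulus is $\lesssim\min_\psi|\psi(i_U)\psi(j_U)|$. To see that it is a non-zero
polynomial, take distinct diagonal elements and a small coupling $z$ on the edges
of a spanning tree only. The eigenvector issued from a vertex $v$ then has, at a
vertex $w$, the leading term $z^{{\rm dist}(v,w)}$ divided by non-zero energy
differences. No component vanishes, so (\ref{poly}) applies.

If $\nu_2<\eta$, then either two components have $\mu_U<\eta$, or one has and
$\gamma<2\eta$. If $\kappa<\eta$, then either $\mu_U\mu_{U'}<\eta$ for two
components, or $\mu_U<2\eta/\gamma$ for one. From (\ref{shift}), (\ref{Z}) and
H\"older's inequality we deduce
\begin{equation}\label{res}
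\Prob(\nu_2<\eta)\lesssim\eta^2,\qquad
\Prob(\kappa<\eta,\ Z<u)\lesssim\eta\ln(1/\eta)\,u^{b}.
\end{equation}

We can now show that
\begin{equation}\label{kR}
\Prob(\kappa R<\eta)\lesssim\eta^{1+\delta}.
\end{equation}
Put $a=b/20$ and suppose that $\kappa R<\eta$. By (\ref{minor}), the event
$|\Delta|<\eta^{1+a}$ has probability $\lesssim\eta^{1+a/2}$. Outside it,
(\ref{jac}) gives $\kappa\lesssim\eta^{1-a}$. The part where also $Z<\eta^{1/10}$
has probability $\lesssim\eta^{1+a}\ln(1/\eta)$, by (\ref{res}). In the remaining
part, $\nu_1\le\kappa^{1/2}\le Z^2/4$ for small $\eta$. In the component $U$ that
carries $\nu_1$, all other eigenvalues have modulus at least $Z/2$. The spectral
decomposition of $G$ therefore gives
\[
R\ge|G_{i_Uj_U}|\ge\frac{Z}{\nu_1}-\frac{2}{Z}\ge\frac{Z}{2\nu_1}.
\]
Hence $\nu_2\le2\kappa R/Z<2\eta^{9/10}$, an event of probability
$\lesssim\eta^{9/5}$. This proves (\ref{kR}).

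It remains to average over the couplings at $x$ and $y$. Write
\[
t_{xy}=A_{xy}-\sum_{i\in I}A_{xi}w_i,\qquad w_i=\sum_{j\in J}G_{ij}A_{jy},
\]
and let $Y=\max\{\chi,|w_i|:i\in I\}$. For fixed $A_W$, the probability that $Y<u$
is $\lesssim u/R$, by integration over one $A_{jy}$ (or trivially, if $R=\chi$).
It is also $\lesssim u^2/\rho$. For $\chi=0$ this follows by integration over the
two $A_{jy}$ with $j\in J_0$. For $\chi=1$ the probability is $\lesssim u/\rho$
and vanishes for $u\le1$. A geometric mean of the two bounds gives
\[
\Prob(\kappa Y<u)\lesssim u^{1+\theta}
\left\langle(\kappa R)^{-1-\theta}(R^2/\rho)^\theta\right\rangle .
\]
For small $\theta>0$ the average is finite, by (\ref{poly}), (\ref{jac}),
(\ref{kR}) and H\"older's inequality. Thus
$\langle(\kappa Y)^{-1-\delta}\rangle<\infty$. Integration over $A_{xy}$ or over
one $A_{xi}$ gives
$\Prob(\kappa|t_{xy}|<\eta)\lesssim\langle\min\{1,[\eta/(\kappa Y)]^\beta\}\rangle$,
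and (\ref{link}) follows.

\medskip\noindent{\em (d) Upper bound.}
Return to $\Gamma$ and fix $x\ne y$. Let $c_1,\dots,c_q$ be the separating
vertices, in their order along a path from $c_0=x$ to $c_{q+1}=y$. No edge, and no
component of $\Gamma-\{c_0,\dots,c_{q+1}\}$, can join two non-consecutive $c_i$,
since it would bypass a separating vertex.

Let $O_i$ be the union of the components adjacent to $c_i$ alone, which we call
side branches. Let $W_i$ be the union of those adjacent to both $c_i$ and
$c_{i+1}$. The graph induced on $W_i\cup\{c_i,c_{i+1}\}$ is a link, because a
vertex separating its ends would separate $x$ from $y$. Exactly $h(x,y)$ of the
sets $O_1,\dots,O_q$ are non-empty.

Denote by $t_i$, $\kappa_i$ and $B_i$ the quantities belonging to the $i$th link.
Put $\xi_i=b_i^\dagger A_{O_i}^{-1}b_i$, where $b_i$ is the column of couplings
between $O_i$ and $c_i$. Eliminating all the $W_i$ and $O_i$ leaves a tridiagonal
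matrix with off-diagonal elements $t_i$. If $T$ is its block on $c_1,\dots,c_q$,
then
\begin{equation}\label{fact}
t_{xy}=\pm\frac{t_0t_1\cdots t_q}{\det T}
=\pm\frac{1}{\det A_W}\prod_{i=0}^{q}Q_i\prod_{i=0}^{q+1}\det A_{O_i},
\end{equation}
where $Q_i=t_i\det A_{W_i}$ is a polynomial.

The matrix $T$ is the sum of a bounded matrix, the diagonal elements $-\xi_i$, and
the ($2\times2$) blocks $-B_i^\dagger A_{W_i}^{-1}B_i$, truncated at the two ends.
The elements and the determinant of such a block are $O(1/\kappa_i)$. The
determinant of a sum expands into products containing one minor of each summand.
Consequently
\begin{equation}\label{lowt}
|t_{xy}|\gtrsim\prod_{i=0}^q\kappa_i|t_i|\ \prod_{i=1}^q\frac{1}{1+|\xi_i|}.
\end{equation}
These factors are bounded and independent. The first $q+1$ obey (\ref{link}),
while $\Prob(|\xi_i|>1/\eta)\lesssim\eta$ by (\ref{shift}).

The position in the spectrum limits the number of large $\xi_i$. Fix a constant
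$K$ exceeding all possible values of $\|A\|$, and let
$\mathcal J=\{1\le i\le q:|\xi_i|>K\}$. Consider the principal submatrix of $A_W$
on the sets $O_i$ with $i\in\mathcal J$, together with those of their vertices
$c_i$ for which $\xi_i>K$. If $\xi_i<-K$, then $A_{O_i}$ has a negative
eigenvalue. The Schur complement on the retained $c_i$ is negative definite. By
additivity of inertia, $n_-(A_W)\ge|\mathcal J|$.

The symmetry $H\to-H$ exchanges $k$ and $N-k$, so we may assume $k\le N-k$. On the
event in (\ref{red}) we then have $|\mathcal J|\le h_k(x,y)$, and the other
side-branch factors in (\ref{lowt}) are at least $1/(1+K)$. We sum over the
possible sets $\mathcal J$. For $\beta=1$, we apply (\ref{prod}) to at most
$q+1+h_k$ factors. For $\beta=2$, the bounded variable $\prod_i\kappa_i|t_i|$ has
a finite negative moment of order greater than one. We condition on it and apply
(\ref{prod}) to the side branches, or use Markov's inequality if $\mathcal J$ is
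empty. The result is
\begin{equation}\label{bounds}
\Prob(\varepsilon_k<\varepsilon)\lesssim
\left\{\begin{array}{ll}
\varepsilon^2L^{m_k}&(\beta=1)\\
\varepsilon^2L^{n_k-1}&(\beta=2,\ n_k\ge1)\\
\varepsilon^{2+\delta}&(\beta=2,\ n_k=0).
\end{array}\right.
\end{equation}

\medskip\noindent{\em (e) Lower bound.}
We show that the first two lines of (\ref{bounds}) are sharp. Let $m$ denote the
power of $L$ in the line considered. Choose $x,y$ attaining the relevant maximum
in (\ref{exps}), and put $n=h_k(x,y)$. Select $n$ separating vertices $c_i$ with
side branches, and a neighbour $o_i\in O_i$ of each.

Define a matrix $A^0$ as follows. Its only non-zero couplings equal 1 and lie on
the selected edges $c_io_i$. Its diagonal vanishes at $x$, at $y$ and at the $2n$
selected vertices. Of the other diagonal elements, $k-1-n$ equal $-1$ and
$N-k-1-n$ equal $+1$. The eigenvalues of $A^0$ are $\pm1$, except for two zeros in
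positions $k$ and $k+1$.

Take a cube centred at $A^0$, of small fixed half-width $\zeta$. In this cube
$A_W^{-1}$ is bounded, $B=O(\zeta)$, and only $E_k$ and $E_{k+1}$ lie in
$(-1/2,1/2)$. By (\ref{fact}),
\[
|t_{xy}|\lesssim\prod_{i=0}^q|Q_i|\prod_{i\ {\rm selected}}|\det A_{O_i}|,
\]
and the factors depend on disjoint sets of matrix elements.

A real polynomial $f$ that takes both signs in a cube satisfies $|f|<\eta$ on a
volume $\gtrsim\eta$. Indeed, it has a zero on each of an open family of parallel
segments, and its gradient is bounded. Each selected $\det A_{O_i}$ takes both
signs, as one sees by varying $A_{o_io_i}$ from $A^0$. For $\beta=1$ so does each
$Q_i$: it is non-zero by (\ref{minor}), and it is odd under reversal of all the
couplings of its link at $c_i$. For $\beta=2$ we only use that the $Q_i$ are
bounded. The reverse form of (\ref{prod}) shows that $|t_{xy}|<\varepsilon/2$ on a
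volume $\gtrsim\varepsilon L^m$.

Since $S_{xx}=A_{xx}+O(\zeta^2)$, and likewise for $y$, the intervals of $A_{xx}$
and $A_{yy}$ on which $|S_{xx}|,|S_{yy}|<\varepsilon/2$ lie inside the cube. Thus
the part $\mathcal S$ of the cube where $\|S\|<\varepsilon$ has volume
$\gtrsim\varepsilon^3L^m$.

For $A\in\mathcal S$, the non-zero vectors $f=(v,-A_W^{-1}Bv)$ satisfy
$\|Af\|=\|Sv\|<\varepsilon\|f\|$. They span two dimensions, so
$|E_k|,|E_{k+1}|<\varepsilon$. The translates of $\mathcal S$ by $3j\varepsilon$
times the identity, for integers $0\le j\le1/\varepsilon$, are therefore disjoint.
They all have $\varepsilon_k<2\varepsilon$ and lie in the cube with $M=5$. Hence
$\Prob(\varepsilon_k<2\varepsilon)\gtrsim\varepsilon^2L^m$.

\medskip\noindent{\em (f) The Gaussian density.}
Let $X$ be uniform in the ellipsoid $\|X\|_\sigma\le1$, of real dimension $d$, and
let $V(u)$ be the probability that $\varepsilon_k(X)<u$. Spacings are homogeneous
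of degree one in the matrix, so the bounds of steps (d) and (e) also hold for $V$.

We use a theorem of Comte, Lion and Rolin~\cite{CLR} (see also~\cite{CM}): the
volume of the members of a bounded semialgebraic family is a polynomial in
globally subanalytic functions of the parameter and their logarithms. Near $u=0$
such functions are convergent Puiseux series. Hence $V$ is a polynomial in $\ln u$
with Puiseux coefficients, and has a leading term $cu^a\ln^j(1/u)$. Our two-sided
bounds force $V(u)\sim cu^2\ln^m(1/u)$ with $c>0$.

The Gaussian matrix can be written as $H=rX$, where $r>0$ is independent of $X$
and has density $f(r)\propto r^{d+1}\exp(-r^2/2)$. This follows from
$\int_a^\infty r\exp(-r^2/2)\,dr=\exp(-a^2/2)$. The distribution function of
$\varepsilon_k(H)$ is thus
$\int_0^\infty V(u)f(\varepsilon/u)\,\varepsilon u^{-2}\,du$. Differentiating, we
find
\begin{equation}\label{dens}
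p_k(\varepsilon)=\frac1\varepsilon\int_0^\infty V(\varepsilon/r)\,[rf(r)]'\,dr .
\end{equation}
The ratio $V(\varepsilon/r)/(\varepsilon^2L^m)$ tends to $c/r^2$ and is
$\lesssim r^{-2}(1+|\ln r|)^m$. Moreover $\int_0^\infty r^{-2}(rf)'\,dr=2/d$.
Dominated convergence gives (\ref{main1}) and (\ref{main2}). Inserting
$V(u)\lesssim u^{2+\delta}$ in (\ref{dens}) gives (\ref{main3}). This completes
the proof.

\medskip\noindent{\em (g) Particular cases.}
By (\ref{exps}), $m_k=0$ if and only if $\Gamma$ has no cut vertex, that is, no
vertex whose removal disconnects it. Likewise, $n_k\ge1$ if and only if
$2\le k\le N-2$ and the removal of some vertex leaves at least three components.
For trees, such vertices are known to govern exact degeneracies~\cite{Parter}.
Some examples are listed in table~\ref{tab}. For the real star with $N=4$, the two
outer spacings follow $\varepsilon L$ and the middle one follows
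$\varepsilon L^2$. For the Hermitian star the middle spacing has purely linear
repulsion.

\begin{table}[htbp]
\caption{\label{tab}The integers (\ref{exps}) for some graphs, with
$k_*=\min(k-1,N-k-1)$. The Cayley tree has coordination number at least 3.}
\begin{indented}
\item[]\begin{tabular}{@{}lll}
\br
Couplings & $m_k$ & $n_k$\\
\mr
Full, ring, or band of half-width $\ge2$ & 0 & 0\\
Two full blocks sharing one state & 1 & 0\\
Tridiagonal & $N-2$ & 0\\
Star, $N\ge4$ & $1+n_k$ & $\min(1,k_*)$\\
Cayley tree of radius $\ell$ & $2\ell-1+n_k$ & $\min(2\ell-1,k_*)$\\
\br
\end{tabular}
\end{indented}
\end{table}

For real tridiagonal matrices the prefactor can be calculated. From now on
averages are Gaussian. Let $\phi_i$ be the density of $H_{ii}$. Let $w_k(E)$ be
the average of $\prod_{i=2}^{N-1}|H_{ii}-E|$ times the indicator that exactly
$k-1$ of these $H_{ii}$ lie below $E$. Then
\begin{equation}\label{const}
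C_k=\frac{2^{N-2}\pi}{(N-2)!}\prod_{j=1}^{N-1}\frac{1}{\sqrt{2\pi}\,\sigma_{j,j+1}}
\int_{-\infty}^{\infty}\phi_1(E)\phi_N(E)w_k(E)\,dE .
\end{equation}
For $N=2$ this is the slope $1/(2\Sigma\sigma_{12})$ of (\ref{two}). To derive it
for $N\ge3$, we start from
\begin{equation}\label{window}
\int\Prob(E_k,E_{k+1}\in[E-\varepsilon,E+\varepsilon])\,dE
=\langle(2\varepsilon-\varepsilon_k)_+\rangle\sim\frac43C_k\varepsilon^3L^{N-2}
\end{equation}
and make three restrictions, with $\zeta\ll\zeta'\ll1$.

First we impose $|H_{ij}|\le M$. By the representation $H=rX$, the relative error
tends to zero as $M\to\infty$. Next we impose $|H_{j,j+1}|\le\zeta$ for all $j$.
Since $|t_{xy}|\gtrsim\prod_{j=x}^{y-1}|H_{j,j+1}|$ for $x<y$, step (b) shows that
the excluded matrices contribute only $O(\varepsilon^3L^{N-3})$. Lastly we impose
$|H_{ii}-E|\ge\zeta'$ for $1<i<N$. A violation adds to (\ref{red}) a condition
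$|A_{ii}|<3\zeta'$, which is independent of the couplings, so the relative error
is $O(\zeta')$.

In the remaining region take $x=1$, $y=N$. The matrix $A=H-E$ is congruent to
$S\oplus A_W$ through a matrix $1+O(\zeta/\zeta')$. By the min--max principle,
their ordered eigenvalues agree up to factors $1+O(\zeta/\zeta')$. Up to such a
factor in $\varepsilon$, the event in (\ref{window}) says that
$\|S\|\le\varepsilon$ and that $k-1$ interior $H_{ii}$ lie below $E$. To the same
accuracy, $|t_{1N}|=\prod_j|H_{j,j+1}|/\prod_{i=2}^{N-1}|H_{ii}-E|$.

The probability that all couplings are below $\zeta$ in modulus, and their product
below $u$, is asymptotic to
\[
\frac{u\ln^{N-2}(1/u)}{(N-2)!}\prod_{j=1}^{N-1}\frac{2}{\sqrt{2\pi}\,\sigma_{j,j+1}},
\]
up to a factor $1+O(\zeta^2)$. The integrations over $H_{11}$ and $H_{NN}$ supply
the density $\phi_1(E)\phi_N(E)$ as $\zeta\to0$. The double cone
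$\|S\|\le\varepsilon$ has volume $4\pi\varepsilon^3/3$ in the variables
$(S_{11},S_{NN},t_{1N})$. Letting $\varepsilon\to0$, $\zeta\to0$, $\zeta'\to0$ and
$M\to\infty$, in this order, gives (\ref{const}).

\section{Conclusion}

We have found the small-spacing law of real symmetric Gaussian matrices of any
size, with positive diagonal variances and any connected pattern of couplings. The
linear repulsion of the ($2\times2$) surmise persists exactly when no single basis
state disconnects the others. Otherwise it is multiplied by a power of
$\ln(1/\varepsilon)$. This power depends on the graph and on the position in the
spectrum, but not on the values of the non-zero variances. For Hermitian matrices,
a single state joining three otherwise uncoupled subsystems makes the repulsion
linear, up to logarithms, for all spacings except the two outermost.

These results concern $\varepsilon\to0$ at fixed $N$, and we claim no uniformity
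as $N\to\infty$. We have evaluated the prefactor only for real tridiagonal
matrices. For Hermitian matrices with $n_k=0$ we have shown that the repulsion
exponent exceeds one, but have not determined the full law.

\end{document}
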